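\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}
\def\Z{\mathbf{Z}}
\def\W{\mathbf{W}}
\def\N{\mathbf{N}}
\def\eqfd{\stackrel{fd}{=}}
\def\toP{\stackrel{\mathbb{P}}{\longrightarrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Approximation of operator stable processes]{A short proof of the approximation theorem for operator stable L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G51, 60G52, 60F17}

\begin{abstract}
An operator stable L\'evy process can be simulated by keeping its large jumps and putting a Brownian motion with drift in place of the small ones. A theorem of Cohen, Meerschaert and Rosi\'nski bounds the resulting error. This paper proves that theorem in a few lines from Doob's inequality, with an explicit remainder and no limit theorem. The original argument also yields a normalized estimate that is not part of the theorem. A separate elementary proof of that estimate is given, with a polynomial rate.
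\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Operator stable L\'evy processes describe heavy tailed motions whose scaling index depends on the direction. They serve as models in finance and hydrology, and their theory is developed in the books of Jurek and Mason \cite{JM} and Meerschaert and Scheffler \cite{MS}. Their paths have infinitely many jumps, of which a simulation can generate only finitely many. Asmussen and Rosi\'nski \cite{AR} determined when the small jumps of a real L\'evy process may be replaced by a Brownian motion, and Cohen and Rosi\'nski \cite{CR} treated the multivariate case. See Yuan and Kawai \cite{YK} for a survey.

Cohen, Meerschaert and Rosi\'nski \cite{CMR} applied this method to operator stable processes. Their main result, \cite[Theorem 3.1]{CMR}, states that the uniform error at truncation level $\epsilon$ is $o(\epsilon^{b_*-1/2-\delta})$ in probability for every $\delta>0$, where $b_*$ is the least real part of an eigenvalue of the exponent. Their proof, the only one we know of, shows that the covariance of the small jumps is invertible, verifies the criterion for asymptotic normality in \cite[Theorem 2.2]{CR}, and then obtains the remainder from the approximation theorem \cite[Theorem 3.1]{CR}.

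This paper shows that all three steps can be dropped. The centered small jumps and the Brownian motion replacing them are martingales with the same covariance, and that covariance is already small enough to give the asserted rate. So it suffices to take their difference as the remainder and bound each term separately. Bounding small jumps by Doob's inequality is a standard device, and the scaling of the covariance is taken from \cite{CMR}. What we add is the observation that these two facts prove the whole theorem.

Section \ref{sec:os} fixes the setting. Section \ref{sec:series} states the theorem and gives the complete proof. Finally, Section \ref{sec:gauss} is a supplement, not needed for the theorem. It recovers the normalized estimate that appears inside the original proof, so that no conclusion of that proof is lost.

\section{Operator stable processes}\label{sec:os}

A L\'evy process $\X=\{X(t)\}_{t\ge0}$ in $\R^d$ is \emph{operator stable} with exponent $B$ if, for each $t>0$, the law of $X(t)$ is a translate of the law of $t^BX(1)$, where $t^B=\exp(B\log t)$. We work in the setting of \cite[Section 3]{CMR}. Thus $\X$ has no Gaussian component,
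\[
\log\E e^{i\ip{y}{X(1)}}=i\ip{y}{x_0}+\int_{\R^d}\big(e^{i\ip{y}{x}}-1-i\ip{y}{x}\mathbf 1_{\{\|x\|\le1\}}\big)\,\nu(dx),
\]
the least real part $b_*$ of an eigenvalue of $B$ exceeds $1/2$, and
\begin{equation}\label{eq:polar}
\nu(E)=\int_{S_B}\int_0^\infty\mathbf 1_E(s^Bu)\,s^{-2}\,ds\,\lambda(du).
\end{equation}
Here $\lambda$ is a finite measure on the unit sphere $S_B$ of a norm for which $(s,u)\mapsto s^Bu$ is a homeomorphism of $(0,\infty)\times S_B$ onto $\R^d\setminus\{0\}$. The nondegeneracy assumption is that no proper $B$-invariant subspace contains $\supp\lambda$, that is,
\begin{equation}\label{eq:full}
\operatorname{span}\{B^mu:\ m\ge0,\ u\in\supp\lambda\}=\R^d.
\end{equation}

We write $\|\cdot\|$ for the Euclidean norm and its operator norm, and put $\ell(s)=1+|\log s|$. The letter $C$ denotes finite constants that depend only on the process and on the horizon $T$ fixed below. By the Jordan decomposition $B=D+K$, where $D$ is diagonalizable over $\mathbb C$ with the same eigenvalues as $B$, $K^d=0$, and $DK=KD$. Then $s^B=s^D\sum_{m<d}(K\log s)^m/m!$, so
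\begin{equation}\label{eq:jordan}
\|s^B\|\le Cs^{b_*}\ell(s)^{d-1},\qquad 0<s\le1.
\end{equation}

We use the L\'evy--It\^o decomposition \cite[Theorem 19.2]{Sato} and two other textbook facts. First, a L\'evy process with no Gaussian part whose L\'evy measure $\rho$ has bounded support has all moments, and its covariance matrix at time $t$ is $t\int xx^\top\rho(dx)$, see \cite[Section 25]{Sato}. Second, a mean zero L\'evy process $\Z$ is a martingale, so Doob's inequality \cite[Proposition 7.16]{Kal} gives
\begin{equation}\label{eq:doob}
\E\sup_{s\le t}\|Z(s)\|^p\le\Big(\frac p{p-1}\Big)^p\,\E\|Z(t)\|^p,\qquad p>1.
\end{equation}

\section{Accelerated series representation}\label{sec:series}

We first define the objects that appear in the theorem. Fix $T>0$ and take three independent sequences: the points $\{\Gamma_j\}$ of a unit rate Poisson process on $(0,\infty)$, iid uniform times $\{\tau_j\}$ in $[0,T]$, and iid directions $\{v_j\}$ with law $\lambda/\lambda(S_B)$. Put $s_j=T\lambda(S_B)/\Gamma_j$. For $\epsilon\in(0,1]$ the truncated series is
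\begin{equation}\label{eq:N}
N^\epsilon(t)=\sum_{j:\,s_j\ge\epsilon}\mathbf 1_{(0,t]}(\tau_j)\,s_j^Bv_j,\qquad t\in[0,T].
\end{equation}
The points $(\tau_j,s_j,v_j)$ form a Poisson process with intensity $dt\,s^{-2}ds\,\lambda(du)$, so the points $(\tau_j,s_j^Bv_j)$ form one with intensity $dt\,\nu(dx)$. Only the law of $\X$ matters below, and we take the version of $\X$ on $[0,T]$ that has these jumps.

Let $\nu_\epsilon$ and $\nu^\epsilon$ be the parts of \eqref{eq:polar} with $s<\epsilon$ and $s\ge\epsilon$. By the L\'evy--It\^o decomposition, $\X-\N^\epsilon$ is a L\'evy process independent of $\N^\epsilon$, with L\'evy measure $\nu_\epsilon$. This measure has bounded support by \eqref{eq:jordan}. Hence $X(t)-N^\epsilon(t)$ has mean $ta_\epsilon$ and covariance $t\Sigma_\epsilon$, where
\begin{align}
a_\epsilon&=x_0+\int_{\|x\|>1}x\,\nu_\epsilon(dx)-\int_{\|x\|\le1}x\,\nu^\epsilon(dx),\label{eq:drift}\\
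\Sigma_\epsilon&=\int_{S_B}\int_0^\epsilon(s^Bu)(s^Bu)^\top s^{-2}\,ds\,\lambda(du).\label{eq:cov}
\end{align}
Write $\mathbf a_\epsilon=\{ta_\epsilon\}_{t\ge0}$, and let $\Z_\epsilon=\X-\N^\epsilon-\mathbf a_\epsilon$ be the centered sum of the small jumps. The symbol $\eqfd$ means that two processes have the same finite dimensional distributions.

\begin{theorem}[{\cite[Theorem 3.1]{CMR}}]\label{th:main}
Suppose that the operator stable L\'evy process $\X$ satisfies \eqref{eq:polar} and \eqref{eq:full}. Let $\W$ be a standard Brownian motion in $\R^d$ independent of $\N^\epsilon$, and put
\[
A_\epsilon=\epsilon^{-1/2}\epsilon^B\Sigma_1^{1/2}.
\]
There are c\`adl\`ag processes $\Y_\epsilon$, $\epsilon\in(0,1]$, such that
\begin{equation}\label{eq:dec}
\X\eqfd\mathbf a_\epsilon+A_\epsilon\W+\N^\epsilon+\Y_\epsilon\quad\text{on }[0,T]
\end{equation}
and, for every $\delta>0$,
\begin{equation}\label{eq:rate}
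\epsilon^{1/2-b_*+\delta}\sup_{t\le T}\|Y_\epsilon(t)\|\toP0\quad\text{as }\epsilon\to0.
\end{equation}
\end{theorem}

\begin{proof}
Take $\Y_\epsilon=\Z_\epsilon-A_\epsilon\W$. This process is c\`adl\`ag, and \eqref{eq:dec} holds path by path. Substituting $s=\epsilon r$ in \eqref{eq:cov} gives
\[
\Sigma_\epsilon=\epsilon^{-1}\epsilon^B\Sigma_1(\epsilon^B)^\top=A_\epsilon A_\epsilon^\top .
\]
Thus $\Z_\epsilon$ and $A_\epsilon\W$ are both mean zero L\'evy processes with covariance $t\Sigma_\epsilon$ at time $t$. Apply \eqref{eq:doob} with $p=2$ to each of them, and then \eqref{eq:jordan}, to get
\[
\E\sup_{t\le T}\|Y_\epsilon(t)\|^2\le16\,T\tr\Sigma_\epsilon
\le16\,T\epsilon^{-1}\|\epsilon^B\|^2\tr\Sigma_1
\le C\epsilon^{2b_*-1}\ell(\epsilon)^{2d-2}.
\]
The random variable in \eqref{eq:rate} therefore has second moment at most $C\epsilon^{2\delta}\ell(\epsilon)^{2d-2}$, which tends to zero.
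\end{proof}

\begin{remark}\label{rem:size}
The proof gives convergence in $L^2$, and it uses neither \eqref{eq:full} nor the independence of $\W$ and $\N^\epsilon$. It also shows that the same rate holds if the Brownian term is left out of \eqref{eq:dec}. So \eqref{eq:rate} expresses the size of the small jumps, and not their approximate normality. This is why no limit theorem is required.
\end{remark}

\section{Gaussian approximation of the small jumps}\label{sec:gauss}

Approximate normality is expressed by an intermediate formula of the original proof, \cite[Eq.~(3.19)]{CMR}. It says that the remainder can be chosen so that
\begin{equation}\label{eq:norm}
\sup_{t\le T}\|A_\epsilon^{-1}Y_\epsilon(t)\|\toP0.
\end{equation}
In this section we prove \eqref{eq:norm}, with a rate, without using \cite{CR} or any invariance principle. The point is that the whole process $\Z_\epsilon$ scales, and not only its covariance. This reduces \eqref{eq:norm} to coupling one fixed L\'evy process with a Brownian motion over a long time interval.

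Two general facts about couplings are needed. The first is the Kantorovich--Rubinstein theorem \cite[Theorem 11.8.2]{Dudley}: if integrable random vectors $\xi,\zeta$ satisfy $|\E f(\xi)-\E f(\zeta)|\le c$ for every $1$-Lipschitz $f:\R^d\to\R$, then they have a coupling with $\E\|\xi-\zeta\|\le c$. The second is that c\`adl\`ag processes, being random elements of a Polish space, have regular conditional distributions \cite[Theorem 6.3]{Kal}.

\begin{lemma}\label{lem:couple}
Let $\mathbf L$ be a L\'evy process in $\R^d$ such that $L(1)$ has mean zero, identity covariance and finite fourth moment. For every $r\ge1$ there is a coupling of $\mathbf L$ with a standard Brownian motion $\mathbf V$ such that
\[
\E\sup_{t\le r}\|L(t)-V(t)\|\le Cr^{2/5}\ell(r),
\]
where $C$ depends only on the law of $L(1)$.
\end{lemma}

\begin{proof}
First we compare the two processes at an integer time $k\ge1$. Let $f$ be $1$-Lipschitz and put $f_j(x)=\E f(x+V(j))$ for $j=0,1,\dots$. For $j\ge1$ let $\varphi_j$ be the density of $V(j)$. For a unit vector $e$ we have
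\[
\int|\partial_e^2\varphi_j(x)|\,dx=\int\big|j^{-2}\ip{x}{e}^2-j^{-1}\big|\varphi_j(x)\,dx\le\frac2j .
\]
Hence $\partial_e^2f_j=f*\partial_e^2\varphi_j$ is Lipschitz with constant $2/j$, and so $|\partial_e^3f_j|\le2/j$. Since $L(1)$ and $V(1)$ have the same mean and covariance, Taylor's formula at $x$ gives
\[
|\E f_j(x+L(1))-\E f_j(x+V(1))|\le\frac{\E\|L(1)\|^3+\E\|V(1)\|^3}{3j}.
\]
For $j=0$ the left side is at most $\E\|L(1)\|+\E\|V(1)\|$. Note that $\E f_j(x+V(1))=f_{j+1}(x)$. Integrating in $x$ against the law of $L(k-j-1)$, we obtain
\[
|\E f_j(L(k-j))-\E f_{j+1}(L(k-j-1))|\le\frac C{j+1},\qquad0\le j<k.
\]
These differences telescope, so $|\E f(L(k))-\E f(V(k))|\le C\ell(k)$, with $C$ independent of $f$ and $k$. Therefore $L(k)$ and $V(k)$ have a coupling $(\xi,\zeta)$ with $\E\|\xi-\zeta\|\le C\ell(k)$.

Now let $k=\lceil r^{3/5}\rceil$ and $n=\lceil r^{2/5}\rceil$, so that $nk\ge r$. Use $n$ independent copies $(\xi_i,\zeta_i)$ of $(\xi,\zeta)$ as the increments of $(\mathbf L,\mathbf V)$ over the grid $0,k,\dots,nk$. Then draw each of the two paths from its conditional distribution given its own grid values. Both processes have the correct law, and
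\begin{equation}\label{eq:three}
\sup_{t\le r}\|L(t)-V(t)\|\le\sum_{i=1}^n\|\xi_i-\zeta_i\|+\omega(\mathbf L)+\omega(\mathbf V),
\end{equation}
where $\omega(\mathbf L)=\max_{0\le i<n}\sup_{t\le k}\|L(ik+t)-L(ik)\|$. The sum has mean at most $Cn\ell(k)\le Cr^{2/5}\ell(r)$.

It remains to bound the oscillations. Expand $\|L(k)\|^4$ in terms of the $k$ independent centered unit increments. A term has mean zero unless its four indices are equal in pairs, so $\E\|L(k)\|^4\le3k^2\E\|L(1)\|^4$. Bounding the maximum by a sum and using \eqref{eq:doob} with $p=4$, we get
\[
\E\,\omega(\mathbf L)^4\le n(4/3)^4\,\E\|L(k)\|^4\le Cnk^2\le Cr^{8/5}.
\]
Thus $\E\,\omega(\mathbf L)\le Cr^{2/5}$. The same bound holds for $\mathbf V$, and the lemma follows from \eqref{eq:three}.
\end{proof}

\begin{theorem}\label{th:norm}
On an extension of the probability space, the processes $\Y_\epsilon$ in Theorem \ref{th:main} can be chosen so that \eqref{eq:dec} holds and
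\begin{equation}\label{eq:normrate}
\E\sup_{t\le T}\|A_\epsilon^{-1}Y_\epsilon(t)\|\le C\epsilon^{1/10}\ell(\epsilon),\qquad0<\epsilon\le1.
\end{equation}
For this choice \eqref{eq:norm} holds, and \eqref{eq:rate} holds for every $\delta>-1/10$.
\end{theorem}

\begin{proof}
To see that $A_\epsilon$ is invertible we differentiate along orbits, as in \cite{CMR}. If $\ip{\Sigma_1y}{y}=0$, then \eqref{eq:cov} and continuity give $\ip{y}{e^{\theta B}u}=0$ for all $\theta\le0$ and $u\in\supp\lambda$. Taking left derivatives at $\theta=0$ gives $\ip{y}{B^mu}=0$ for all $m\ge0$, so $y=0$ by \eqref{eq:full}.

Let $\Z$ be a mean zero L\'evy process on $[0,\infty)$ with L\'evy measure $\nu_1$ and no Gaussian part. Then $\mathbf L=\Sigma_1^{-1/2}\Z$ satisfies the hypotheses of Lemma \ref{lem:couple}. Rescaling $s$ in \eqref{eq:polar} shows that $\nu_\epsilon(E)=\epsilon^{-1}\nu_1(\epsilon^{-B}E)$, which is the L\'evy measure of $\{\epsilon^BZ(t/\epsilon)\}$. The law of a mean zero L\'evy process with no Gaussian part is determined by its L\'evy measure, so on $[0,T]$
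\begin{equation}\label{eq:scale}
\Z_\epsilon\eqfd\{\epsilon^BZ(t/\epsilon)\}=\{A_\epsilon\,\epsilon^{1/2}L(t/\epsilon)\}.
\end{equation}

Apply Lemma \ref{lem:couple} with $r=(T+1)/\epsilon$. By \eqref{eq:scale}, the pair $\{\epsilon^{1/2}L(t/\epsilon)\}$, $\{\epsilon^{1/2}V(t/\epsilon)\}$ is a coupling of $A_\epsilon^{-1}\Z_\epsilon$ with a standard Brownian motion on $[0,T]$. The mean uniform distance between its two paths is at most
\[
C\epsilon^{1/2}r^{2/5}\ell(r)\le C\epsilon^{1/10}\ell(\epsilon).
\]
Using new independent randomness, draw $\mathbf M_\epsilon$ from the conditional distribution of the first path given that the second equals $\W$. Then $(\mathbf M_\epsilon,\W)$ has the law of this coupling, and it is independent of $\N^\epsilon$ because $\W$ is. Hence $(A_\epsilon\mathbf M_\epsilon,\N^\epsilon)$ has the same law as $(\Z_\epsilon,\N^\epsilon)$, and $\Y_\epsilon=A_\epsilon(\mathbf M_\epsilon-\W)$ satisfies \eqref{eq:dec} and \eqref{eq:normrate}.

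Finally, \eqref{eq:normrate} implies \eqref{eq:norm}. Since $\|A_\epsilon\|\le C\epsilon^{b_*-1/2}\ell(\epsilon)^{d-1}$ by \eqref{eq:jordan}, it also shows that the random variable in \eqref{eq:rate} has mean at most $C\epsilon^{\delta+1/10}\ell(\epsilon)^d$.
\end{proof}

\begin{remark}
The ideas in Lemma \ref{lem:couple} are classical, and its rate is not claimed to be new or optimal. Its first step is the replacement method of Lindeberg \cite{Lin}, with the Gaussian summands supplying the smoothing as in Bolthausen \cite{Bol}. The resulting logarithmic bound was obtained through Stein's method by Gallou\"et et al.\ \cite{GMS}, and Rai\v c \cite{Raic} removed the logarithm. Coupling increments on a grid and filling in the paths is also standard. The closest version we know is due to Fomichov et al.\ \cite{FGI}, in dimension one. Dereich \cite{Der} derives sharper couplings for L\'evy processes from a much deeper result, Zaitsev's multivariate form of the Koml\'os--Major--Tusn\'ady theorem.
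\end{remark}

\begin{thebibliography}{99}

\bibitem{AR} S. Asmussen and J. Rosi\'nski. Approximations of small jumps of L\'evy processes with a view towards simulation. \emph{J. Appl. Probab.}, 38:482--493, 2001.

\bibitem{Bol} E. Bolthausen. Exact convergence rates in some martingale central limit theorems. \emph{Ann. Probab.}, 10:672--688, 1982.

\bibitem{CMR} S. Cohen, M. M. Meerschaert and J. Rosi\'nski. Modeling and simulation with operator scaling. arXiv:0912.4784, 2009. Theorem and equation numbers refer to this version.

\bibitem{CR} S. Cohen and J. Rosi\'nski. Gaussian approximation of multivariate L\'evy processes with applications to simulation of tempered stable processes. \emph{Bernoulli}, 13:195--210, 2007.

\bibitem{Der} S. Dereich. Multilevel Monte Carlo algorithms for L\'evy-driven SDEs with Gaussian correction. \emph{Ann. Appl. Probab.}, 21:283--311, 2011.

\bibitem{Dudley} R. M. Dudley. \emph{Real Analysis and Probability}. Cambridge University Press, 2002.

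\bibitem{FGI} V. Fomichov, J. Gonz\'alez C\'azares and J. Ivanovs. Implementable coupling of L\'evy process and Brownian motion. arXiv:2103.11475, 2021.

\bibitem{GMS} T. Gallou\"et, G. Mijoule and Y. Swan. Regularity of solutions of the Stein equation and rates in the multivariate central limit theorem. arXiv:1805.01720, 2018.

\bibitem{JM} Z. J. Jurek and J. D. Mason. \emph{Operator-Limit Distributions in Probability Theory}. Wiley, 1993.

\bibitem{Kal} O. Kallenberg. \emph{Foundations of Modern Probability}. Springer, second edition, 2002.

\bibitem{Lin} J. W. Lindeberg. Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.}, 15:211--225, 1922.

\bibitem{MS} M. M. Meerschaert and H.-P. Scheffler. \emph{Limit Distributions for Sums of Independent Random Vectors}. Wiley, 2001.

\bibitem{Raic} M. Rai\v c. A multivariate central limit theorem for Lipschitz and smooth test functions. arXiv:1812.08268, 2018.

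\bibitem{Sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{YK} S. Yuan and R. Kawai. Numerical aspects of shot noise representation of infinitely divisible laws and related processes. arXiv:2101.10533, 2021.

\end{thebibliography}
\end{document}
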